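# Periodic points on regular polygon surfaces: a proof by trapezoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apisa, Saavedra and Zhang proved that for $n\ge5$, $n\ne6$, the periodic points of the regular $n$-gon and double $n$-gon surfaces are the nonsingular Weierstrass points. We give a short elementary proof that treats even and odd $n$ together. A periodic point inside a suitable trapezoid would have rational barycentric coordinates in both triangulations of that trapezoid. This would make the two bases commensurable, and they are not.

## 1. Introduction

Fix $n\ge 5$ with $n\neq 6$. Let $P\subset\mathbb C$ be a regular $n$-gon inscribed in the unit circle. If $n$ is odd, take the disjoint union of $P$ and $-P$. If $n$ is even, take the single polygon $P=-P$. In both cases glue each side $e$ to $-e$ by translation. The resulting translation surface $X$ is the *double $n$-gon* for odd $n$ and the *regular $n$-gon surface* for even $n$.

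The surface $X$ has genus at least two, and its singularities are the images of the vertices. The map $\iota(z)=-z$ is its hyperelliptic involution. The Weierstrass points are the fixed points of $\iota$. The nonsingular ones are the midpoints of the sides and, for even $n$, the centre of $P$.

A nonsingular point is *periodic* if its orbit under the group $\operatorname{Aff}(X)$ of affine automorphisms is finite.

**Theorem** ([ASZ, Theorem 1.3]). *The periodic points of $X$ are exactly its nonsingular Weierstrass points.*

### Previous work

Veech [V] showed that the Veech group of $X$ is a lattice. Gutkin, Hubert and Schmidt [GHS] proved that a non-arithmetic Veech surface has finitely many periodic points. Möller [Mö] classified these points in genus two, which covers $n=5,8,10$.

To my knowledge, the only previous proof for all $n$ is that of Apisa, Saavedra and Zhang [ASZ]. It has three parts.

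1. Veech's description of the Veech group and its cusps, Dani's theorem on horocycle orbits, and the transfer principle move each periodic point onto one of finitely many segments.
2. A lemma about three cylinders is applied to these segments, in configurations that depend on the segment and on the parity of $n$.
3. That lemma requires certain ratios of sines to be irrational. This is proved using the Galois theory of cyclotomic fields, an estimate of McMullen [Mc], and a check of the remaining denominators below $45$.

Later work treats the Ward surfaces [W] and Prym eigenforms [F], and gives an algorithm for any single non-arithmetic Veech surface [CEFL]. These papers and [ASZ] compare the heights of a periodic point in cylinders of several directions, and so do we.

### What is new

The new ingredient is the trapezoid argument of Lemmas 1 and 3. It excludes periodic points from whole open trapezoids. These trapezoids cover the interior of $P$, apart from the centre when $n$ is even. Part 1 above therefore disappears, and part 2 is replaced by one configuration valid for all $n$. Part 3 is replaced by a short norm argument (Lemma 2). A single twist then deals with the sides of $P$.

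We use no homogeneous dynamics, no computation of the Veech group, and not even the lattice property. Beyond the description of $X$ above, we assume only basic facts about algebraic integers and, for the easy direction, the uniqueness of the hyperelliptic involution.

## 2. The twists

We first recall the standard twists of $X$, due to Veech [V].

A *chord* is a segment joining two distinct vertices of $P$. Fix a chord and rotate the picture so that it is horizontal. Then $P$ is symmetric about the vertical axis, so the horizontal chords cut it into isosceles trapezoids, which we call *slices*. The top or bottom slice may be a triangle, which we regard as having a base of length $0$. The legs of the slices are the non-horizontal sides of $P$.

Put $\theta=\pi/n$. Let $S$ be a slice with bases of lengths $a,b$ and height $h$. Its right leg has endpoints $e^{i(\varphi\pm\theta)}$ for some $\varphi$. Hence
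$$a+b=4\cos\varphi\cos\theta,\qquad h=2\cos\varphi\sin\theta,\qquad\text{so}\qquad a+b=2h\cot\theta .$$
In $X$, the slices $S$ and $-S$ are glued along their legs into a cylinder of height $h$ and circumference $a+b$. The one exception is a central rectangle $S=-S$, possible only for even $n$. It closes up by itself into a cylinder of circumference $(a+b)/2$.

On each of these cylinders, the shear
$$(x,y)\mapsto(x+2y\cot\theta,\;y),\qquad 0\le y\le h,$$
fixes the boundary pointwise. The shears therefore fit together into an element of $\operatorname{Aff}(X)$, the *twist* in the direction of the chord.

The twist rotates the horizontal circle at *relative height* $t=y/h$ through $t$ full turns, or $2t$ in the exceptional cylinder. An irrational rotation has no finite orbit. This gives the well-known rational height lemma (see [A, Lemma 5.4]):

$$\text{A periodic point has rational relative height in every slice containing it.}\tag{$*$}$$

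## 3. Triangles and trapezoids

**Lemma 1.** *Let $A,B,C$ be distinct vertices of $P$, with $BC$ a side of $P$. A periodic point in the closed triangle $ABC$ has rational barycentric coordinates with respect to $A,B,C$.*

*Proof.* Slice $P$ parallel to $AB$. The slice with leg $BC$ has $AB$ as a base, so it contains the triangle. Relative height above $AB$ in this slice is an affine function equal to $0$ at $A$ and $B$ and to $1$ at $C$. It is therefore the barycentric coordinate belonging to $C$, and it is rational at a periodic point by $(*)$.

Slicing parallel to $AC$ shows the same for the coordinate belonging to $B$. The three coordinates sum to $1$. ∎

The next lemma is the statement on ratios of sines in [Mc] and [ASZ, Lemma 2.4], phrased in terms of chords. We prove it by a classical norm argument in the style of Kronecker.

**Lemma 2.** *If two chords have lengths $a>b$ and $a/b$ is rational, then $a=2$ and $b=1$.*

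*Proof.* A chord length has the form $2\sin(k\pi/n)=\zeta+\zeta^{-1}$, where $\zeta=e^{i(\pi/2-k\pi/n)}$ is a root of unity. So it is an algebraic integer whose conjugates all have absolute value at most $2$.

Write $a=rd$ and $b=sd$ with coprime integers $r>s\ge1$. By Bézout's identity $d\in\mathbb Za+\mathbb Zb$, so $d$ is a positive algebraic integer. The conjugates of $d=a/r$ have absolute value at most $2/r\le1$, and their product is a nonzero integer. So they all have absolute value $1$. Hence $d=1$, $r=2$ and $s=1$. ∎

**Lemma 3.** *The convex hull of two disjoint, non-parallel sides of $P$ has no periodic point in its interior.*

*Proof.* Label the hull $ABCD$ in cyclic order, so that the given sides are $BC$ and $DA$. They cut off equal arcs of the unit circle, so $AB$ is parallel to $DC$. The legs of this trapezoid are not parallel, so its bases have different lengths, say $a=|AB|>b=|DC|$.

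Suppose that $p$ is a periodic point in the interior. It lies in one of the closed triangles $ABC$, $ACD$, and also in one of $ABD$, $BCD$. Each of these four triangles has $BC$ or $DA$ as an edge. Lemma 1 thus gives two expressions for $p$ as a rational convex combination of $A,B,C,D$. The first omits $B$ or $D$, and the second omits $A$ or $C$.

If the two expressions were the same, they would involve only two adjacent vertices of the trapezoid, and $p$ would lie on its boundary. So they differ, and subtracting them gives
$$\alpha A+\beta B+\gamma C+\delta D=0,\qquad \alpha+\beta+\gamma+\delta=0,$$
with $\alpha,\beta,\gamma,\delta$ rational and not all zero. Taking heights above the line $AB$ gives $\gamma+\delta=0$, and hence $\alpha+\beta=0$. The relation becomes
$$\beta(B-A)+\gamma(C-D)=0,\qquad(\beta,\gamma)\ne(0,0).$$
Therefore $a/b$ is rational, and Lemma 2 gives $a=2$ and $b=1$.

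Now $AB$ is a diameter and $DC$ subtends the angle $\pi/3$ at the centre. Each leg therefore also subtends $\pi/3$. The legs are sides of $P$, so $n=6$, a contradiction. ∎

**Lemma 4.** *Let $p$ be an interior point of $P$ that is not interior to any trapezoid of Lemma 3. Then $n$ is even and $p$ is the centre.*

*Proof.* An oriented line through $p$ that misses the vertices crosses two sides of $P$. If these sides are disjoint, then $p$ is interior to their convex hull. So they must be adjacent or parallel. The number $m$ of vertices to the left of the line is therefore $1$, $n-1$ or $n/2$.

Rotate the line about $p$. When it passes over a single vertex, $m$ changes by $1$. When it passes over two vertices at once, they lie on opposite rays from $p$, so one enters the left side as the other leaves it and $m$ does not change. Since $n\ge5$, the numbers $1$, $n/2$, $n-1$ differ pairwise by more than $1$. Hence $m$ is constant, and vertices are always passed two at a time.

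A half-turn replaces $m$ by $n-m$, so $m=n/2$ and $n$ is even. Whenever the line contains two vertices, it has $n/2-1$ vertices strictly on each side, so those two are antipodal. Thus $p$ lies on the diameter through every vertex, and $p$ is the centre. ∎

## 4. Proof of the theorem

**Interior points.** By Lemmas 3 and 4, the only possible periodic point in the interior of $P$ is the centre, for even $n$. Applying $\iota$ gives the same conclusion for $-P$.

**Points on the sides.** Let $p$ be a periodic point in the interior of a side $AB$ of $P$. As in [W], we use a twist to compare it with points already excluded. Let $AC$ be the other side at $A$, and let $T$ be the twist in the direction $BC$. The triangle $S=ABC$ is a slice for this direction. It does not contain the centre, because $n\geq5$. Let $t\in(0,1)$ be the relative height of $p$ in $S$.

In the cylinder $S\cup(-S)$, the circle through $p$ consists of one segment across $S$ and one across $-S$. By the previous step, only the two points where these segments meet can be periodic. Every point in the $T$-orbit of $p$ is periodic, so this orbit has at most two points. Since $T$ rotates the circle through $t$ turns, $t=1/2$. Thus $p$ is the midpoint of $AB$.

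This shows that every periodic point is a Weierstrass point.

**The converse.** This direction is standard. For $f\in\operatorname{Aff}(X)$, the involution $f\iota f^{-1}$ has derivative $-\mathrm{Id}$, so it is holomorphic. Its quotient is homeomorphic to the sphere $X/\iota$. A compact Riemann surface of genus at least two has at most one holomorphic involution whose quotient is a sphere [FK, §III.7]. Hence $f\iota f^{-1}=\iota$. So $\operatorname{Aff}(X)$ permutes the finitely many fixed points of $\iota$, and the nonsingular ones are periodic. ∎

**Remark.** The classification used only the twists in the $n$ chord directions and the symmetry between $P$ and $-P$. So it shows that a nonsingular point with finite orbit under the group generated by these twists is already a Weierstrass point.
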